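# The essential spectrum and the boundedness of the Leray transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Leray transform $L$ on the $C^2$ boundary of a strongly $\mathbb C$-convex domain in $\mathbb C^n$ we prove that $LL^*L-\gamma L$ is compact, where $\gamma$ is an explicit function of the curvatures. This gives the essential spectra of $L^*L$ and of the Kerzman–Stein operator, and the essential norm of $L$. For $n=2$ the last formula is the one conjectured by Barrett and Edholm. We then allow the curvatures to vanish and find all strictly convex $C^2$ domains on which $L$ is bounded in $L^2$ of the Leray–Levi measure. This happens exactly when the normal curvatures in the complex tangent directions $\zeta$ and $i\zeta$ are uniformly comparable; otherwise no weight makes $L$ bounded. The compactness relation is modelled on the one in Rozenblum's analysis of the Neumann–Poincaré operator in elasticity.

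## 1. Introduction

We study the Leray (or Cauchy–Leray) transform $L$, the analogue of the Cauchy transform for convex and, more generally, $\mathbb C$-convex domains $D\subset\mathbb C^n$. It is a projection, usually not orthogonal, of $L^2(\partial D)$ onto the Hardy space. For a smooth plane domain, $L-L^*$ is compact [KS], so the essential norm of $L$ equals $1$ whatever the shape. For $n\ge2$ the essential norm depends on the geometry, and $L$ may even be unbounded on a smooth strictly convex domain.

Exact results have so far relied on symmetry. Barrett and Lanzani [BL] found the essential spectra of $L^*L$ and $L-L^*$ for a class of convex Reinhardt domains in $\mathbb C^2$. Barrett [Ba] related $\|L\|$ to the duality between the Hardy spaces of a hypersurface and of its projective dual. Barrett and Edholm [BE1] showed that on the homogeneous quadrics
$$\operatorname{Im}z_2=|z_1|^2+\beta\operatorname{Re}z_1^2,\qquad 0\le\beta<1,$$
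the norm of $L$ is $(1-\beta^2)^{-1/4}$. Every strongly $\mathbb C$-convex hypersurface in $\mathbb C^2$ is modelled at each point $p$ by one of these quadrics, and the parameter $\beta(p)$ is a projective invariant. Barrett and Edholm conjectured (see [BE1], [BE2]) that for every smooth bounded hypersurface of this kind
$$\|L\|_{\rm ess}=\max_p\,(1-\beta(p)^2)^{-1/4}.\tag{1.1}$$
In [BE2] they verified an analogue of (1.1) for another family of unbounded model hypersurfaces. To our knowledge the general case has remained open.

When the curvatures may vanish, the first question is boundedness. Lanzani and Stein proved it for strongly $\mathbb C$-convex domains of class $C^{1,1}$ [LS1]. Positive results without strong convexity concern complex ellipsoids [Ha] and classes of Reinhardt domains [BL], [Ch]. Smooth convex counterexamples were given in [BL] and [LS2]. We know of no general criterion.

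In this paper we prove (1.1), and do so in every dimension, for $C^2$ boundaries, and for every measure with a positive continuous density. We find the essential spectra as well (Theorem 5.2). The result has a simple geometric form. If $n=2$ and $k_1,k_2$ are the extreme normal curvatures along the complex tangent line, then
$$\|L\|_{\rm ess}^2=\max\frac{k_1+k_2}{2\sqrt{k_1k_2}}.$$
We also obtain a boundedness criterion (Theorem 6.1). On a strictly convex $C^2$ domain, $L$ is bounded for the Leray–Levi measure if and only if the second fundamental form satisfies $\mathrm{II}(i\zeta)\le\Lambda\,\mathrm{II}(\zeta)$ on complex tangent vectors, with a constant $\Lambda$. No symmetry or finite type condition is assumed.

The polynomial form of Theorem 4.1 is suggested by Rozenblum's paper [R] on the elastic Neumann–Poincaré operator $\mathfrak K$, for which $\mathfrak K^3-\Bbbk^2\mathfrak K$ is compact [AKM]. There one studies a polynomial of the operator in place of the operator itself. The decisive coefficient is shown to be a universal function of the curvatures, so it can be computed on a standard surface. Diagonalization is avoided by taking the trace of a square.

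These three steps have analogues here. The Kerzman–Stein operator $A=i(L-L^*)$ turns out to satisfy the same cubic relation: $A^3-(\gamma-1)A$ is compact. The coefficient is variable, as for the nonhomogeneous elastic body in the appendix of [R]. We compute $\gamma$ on a quadric, as the integral of the squared modulus of a kernel. The classical pseudodifferential calculus used in [R] does not apply to $L$, and here the curvatures enter already at the leading order. Sections 3 and 4 build a substitute for that calculus.

Several other ideas are borrowed. The representation of the kernel by a Laplace integral goes back to Boutet de Monvel and Sjöstrand [BS], and approximation by the Heisenberg group to Folland and Stein [FS]. Scaling was used to disprove boundedness in [LS2]. The geometry in Section 6 is close in spirit to McNeal's [Mc] and to the study of convex functions with quasiconformal gradient by Kovalev and Maldonado [KM].

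## 2. Preliminaries

Let $n\ge2$ and $m=n-1$. Let $D\subset\mathbb C^n$ be a bounded domain with $C^2$ boundary $\Gamma$, surface measure $\sigma$ and outer unit normal $\nu\in\mathbb C^n$. With $(z,w)=\sum z_j\bar w_j$, put
$$g(z,w)=(w-z,\nu(w)),\qquad d(z,w)=|g(z,w)|,\qquad w\in\Gamma .$$
For $u,p,z\in\Gamma$ we have the identity
$$g(u,z)-g(u,p)-g(p,z)=(p-u,\nu(z)-\nu(p)).\tag{2.1}$$

The second fundamental form $\mathrm{II}_p$ is taken positive on spheres. On the complex tangent space $T^c_p\simeq\mathbb C^m$ it splits as
$$\mathrm{II}_p(\zeta)=H_p(\zeta)+\operatorname{Re}B_p(\zeta),\qquad H_p(\zeta)=\tfrac12\big(\mathrm{II}_p(\zeta)+\mathrm{II}_p(i\zeta)\big).$$
Here $H_p$ is a Hermitian form (the Levi form) and $B_p$ is a complex quadratic form. The polarization $H_p(\zeta,\eta)$ is linear in $\zeta$. The Leray integral and the Leray–Levi measure are
$$\mathbf Lf(z)=\int_\Gamma\frac{f(w)\,d\lambda(w)}{g(z,w)^n},\quad z\in D,\qquad d\lambda=a\,d\sigma,\quad a=\frac{(n-1)!}{2\pi^n}\det H .$$

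The domain is *strongly $\mathbb C$-convex* if $|g(z,w)|\ge c|z-w|^2$ for $w\in\Gamma$, $z\in\overline D$. In that case $\mathrm{II}_p>0$ on $T_p^c$. By Takagi's factorization there are linear co-ordinates in which $H_p=\sum|\zeta_j|^2$ and $B_p=\sum\beta_j\zeta_j^2$, with $0\le\beta_j<1$. We define
$$\gamma(p)=\frac{\det_{\mathbb C}H_p}{\big(\det_{\mathbb R}\mathrm{II}_p|_{T_p^c}\big)^{1/2}}=\prod_{j=1}^m(1-\beta_j^2)^{-1/2}.\tag{2.2}$$
This function is continuous and $\gamma\ge1$. For $n=2$, $\beta_1$ is the invariant $\beta$ in (1.1).

We use two known facts.

- If $D$ is convex or strongly $\mathbb C$-convex, then $\mathbf Lf=f$ for every $f$ holomorphic in $D$ and continuous in $\overline D$ ([Ra, Ch. IV], [LS1]).
- If $D$ is strongly $\mathbb C$-convex and $f\in C^1(\Gamma)$, then $\mathbf Lf$ extends continuously to $\overline D$. Its boundary value $Lf$ defines a bounded operator in $L^2(\sigma)$ [LS1].

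In the second case $L^2=L$, and the range of $L$ is the Hardy space: the closure of the boundary values of holomorphic functions continuous in $\overline D$.

*Standard co-ordinates* at $p\in\Gamma$ are unitary co-ordinates $z=(z',z_n)$ with $p=0$ and $\nu(p)=(0,\dots,0,1)$. Near $p$ the boundary is a graph,
$$z_n=iy-F(z',y),\qquad |z'|,|y|\le r_0,\qquad F(0)=0,\quad\nabla F(0)=0 .$$
The radius $r_0$, the $C^2$ norm of $F$ and the modulus of continuity of its second derivatives are uniform in $p$. Writing $\partial F$ for the holomorphic gradient in $z'$, we have
$$g(z,p)=F(z',y)-iy,\qquad \overline{\nu(z)}=\frac{(2\partial F,\ 1-iF_y)}{(1+|\nabla F|^2)^{1/2}}.\tag{2.3}$$

The sign $\approx$ denotes a two-sided estimate with uniform constants. For operators, $X\equiv Y$ means that $X-Y$ is compact. We need the Cotlar–Stein lemma [St, Ch. VII] in the following form.

**Lemma 2.1.** *Let $\|V_j^*V_k\|+\|V_jV_k^*\|\le C_02^{-\vartheta|j-k|}$ with $\vartheta>0$, and let $\|V_j\|\le\varepsilon$. Then $\sum V_j$ and $\sum V_j^*$ converge strongly. All partial sums have norm at most $C\varepsilon^{1/2}$, where $C$ depends only on $C_0$ and $\vartheta$.*

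Indeed, $\|V_j^*V_k\|^{1/2}$ and $\|V_jV_k^*\|^{1/2}$ are at most $\varepsilon^{1/2}(C_02^{-\vartheta|j-k|})^{1/4}$.

## 3. Dyadic decomposition and general operator estimates

In Sections 3–5 the domain is strongly $\mathbb C$-convex. Norms and adjoints refer to $L^2(\sigma)$ unless another measure is named.

### 3.1. The phase

Since $|\operatorname{Re}g(z,w)|\le C|z-w|^2$ on $\Gamma\times\Gamma$, we have
$$d(z,w)\approx|z-w|^2+|\operatorname{Im}g(z,w)|.$$
The right side of (2.1) is $O(|u-p|\,|z-p|)$. Hence $d(z,w)\approx d(w,z)$, and $d$ satisfies the triangle inequality up to a constant. In standard co-ordinates $d(z,p)\approx|z'|^2+|y|$, so
$$\sigma\{z:d(z,p)<h\}\approx h^n,\qquad 0<h\le1.\tag{3.1}$$

Put $G=g+M|g|^2$ with a large constant $M$. Near the origin $F\ge c|z'|^2-Cy^2$, and away from the diagonal $|g|$ is bounded below. By (2.3), a large $M$ therefore gives
$$\operatorname{Re}G\ge c|z-w|^2,\qquad |G|\approx d .$$

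The function $G$ is $C^1$ on $\Gamma\times\Gamma$. Let $T$ denote differentiation along the $C^1$ tangent field $i\nu$. Differentiating the definition of $g$ in each variable gives
$$T_wG=i+O(d^{1/2}),\qquad T_zG=-i+O(d^{1/2}).\tag{3.2}$$

### 3.2. The pieces of $L$

For $\phi\in C_c^\infty(0,\infty)$ and $0<h\le1$ set
$$\Phi(s)=\frac1{(n-1)!}\int_0^\infty e^{-\tau s}\phi(\tau)\tau^{n-1}d\tau,\qquad K_h[\phi]f(z)=h^{-n}\int_\Gamma\Phi\Big(\frac{G(z,w)}h\Big)f(w)\,d\sigma(w).$$
The function $\Phi$ decays rapidly in $\operatorname{Re}s\ge0$. Thus, for every $N$, the kernel of $K_h[\phi]$ is bounded by
$$C_Nh^{-n}(1+d/h)^{-N}.\tag{3.3}$$
By (3.1) and Schur's test, operators with such kernels are bounded uniformly in $h$. Products and adjoints of such operators again satisfy (3.3).

**Lemma 3.1.** *Let $Y_h$ denote any of the operators $K_h[\phi]$, $K_h[\phi]^*$, with $\phi$ in a bounded subset of $C_c^\infty(0,\infty)$. For $f\in C^1(\Gamma)$, Lipschitz $b$ and $h\le h'\le1$,*
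$$\|Y_hf\|\le C\big(h\|Tf\|+h^{1/2}\|f\|\big),\tag{3.4}$$
$$\|Y_hY_{h'}\|+\|Y_{h'}Y_h\|\le C(h/h')^{1/2},\tag{3.5}$$
$$\|[Y_h,b]\|\le Ch^{1/2}\operatorname{Lip}b.\tag{3.6}$$

*Proof.* We have $\Phi=\Psi'$, where $\Psi$ corresponds to $-\phi(\tau)/\tau$. By (3.2),
$$\Phi(G/h)=-ih\,T_w\big[\Psi(G/h)\big]+O(d^{1/2})\,\Phi(G/h).$$
Integrate the first term by parts; the divergence of $i\nu$ on $\Gamma$ is bounded. The second term gives $h^{1/2}$ times a kernel of type (3.3). This proves (3.4) for $K_h[\phi]$. For the adjoint use $T_z$.

For any $f\in L^2$, the function $Y_{h'}f$ is $C^1$ and $\|TY_{h'}f\|\le C\|f\|/h'$. With (3.4) this bounds $Y_hY_{h'}$, and taking adjoints bounds $Y_{h'}Y_h$. Finally, (3.6) follows from (3.3) and $|z-w|\le Cd^{1/2}$. ∎

From now on $\phi$ is a fixed real function with $\sum_{j\in\mathbb Z}\phi(2^{-j}\tau)=1$ for $\tau>0$. We write
$$\phi_r(\tau)=\phi(2^{-r}\tau),\qquad K_j=K_{2^{-j}}[\phi],\qquad K=\sum_{j\ge0}K_j .$$
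Then $K_{j+r}=K_{2^{-j}}[\phi_r]$. The series converges strongly by (3.5) and Lemma 2.1.

**Proposition 3.2.** *We have $L\equiv Ka$, and $Kb\equiv bK$ for every $b\in C(\Gamma)$.*

*Proof.* Each $K_j$ is compact. For Lipschitz $b$ the series $\sum[K_j,b]$ converges in norm by (3.6). Uniform approximation gives the second assertion.

For $\varepsilon>0$ we have
$$(G+\varepsilon)^{-n}=\frac1{(n-1)!}\int_0^\infty e^{-\tau(G+\varepsilon)}\tau^{n-1}d\tau .$$
This is the kernel of $\sum_{j\ge0}K_{2^{-j}}[\phi\,e^{-2^j\varepsilon\tau}]$ plus a bounded kernel which converges uniformly as $\varepsilon\to0$. The functions $\phi e^{-c\tau}$, $c\ge0$, form a bounded subset of $C_c^\infty(0,\infty)$. The sums are therefore uniformly bounded operators. By (3.4) they converge to $K$ on $C^1(\Gamma)$, hence strongly.

Next,
$$g(z-\varepsilon\nu(z),w)=G+\varepsilon+O(d^2+\varepsilon d^{1/2}),\qquad |G+\varepsilon|\approx d+\varepsilon .$$
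So the $(-n)$-th powers of $g(z-\varepsilon\nu(z),w)$ and $G+\varepsilon$ differ by $O(d^{1/2-n})$, uniformly for small $\varepsilon$. By dominated convergence $L=(K+R)a$, where $R$ has kernel $O(d^{1/2-n})$. The part of this kernel in $\{d<\eta\}$ defines an operator of norm $O(\eta^{1/2})$, and the rest is bounded. Thus $R$ is compact. ∎

If $\omega$ is positive and continuous, the adjoint of $L$ in $L^2(\omega\sigma)$ is $\omega^{-1}L^*\omega\equiv L^*$. Consequently, relations modulo compact operators between $L$, $L^*$ and continuous functions do not depend on $\omega$.

## 4. The structure of $LL^*L$. Dependence on the curvatures

### 4.1. Formulation

The main property of the Leray transform established in this paper is the following.

**Theorem 4.1.** *Let $D\subset\mathbb C^n$ be a bounded strongly $\mathbb C$-convex domain with $C^2$ boundary. Let adjoints be taken with respect to any measure with positive continuous density. Then*
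$$LL^*L\equiv\gamma L,$$
*where $\gamma$ is the function (2.2).*

We first show that at small scales only $H_p$ and $B_p$ survive. We then compute in the limit and sum over the scales.

### 4.2. Rescaled co-ordinates

Fix standard co-ordinates at $p$. For $x=(\zeta,t)\in\mathbb C^m\times\mathbb R$, let $X_{p,h}(x)$ be the point of $\Gamma$ with
$$z'=h^{1/2}\zeta,\qquad y=h\big(t-\tfrac12\operatorname{Im}B_p(\zeta)\big).$$
Then $d(X_{p,h}(x),p)\approx h(|\zeta|^2+|t|)$. The measure $h^{-n}d\sigma$ pulls back to $(1+o(1))\,d\zeta\,dt$ on bounded sets.

**Lemma 4.2.** *Let $x=(\zeta,t)$ and $x_1=(\eta,s)$ stay bounded. As $h\to0$, the function $h^{-1}G(X_{p,h}(x),X_{p,h}(x_1))$ converges, uniformly in $x,x_1,p$, to*
$$g_p(x,x_1)=i(s-t)+q_p(\zeta,\eta),$$
*where*
$$q_p(\zeta,\eta)=\tfrac12H_p(\zeta)+\tfrac12H_p(\eta)-H_p(\zeta,\eta)+\tfrac12B_p(\zeta-\eta).$$

*Proof.* Call the two points $z$ and $w$. Uniform continuity of the second derivatives gives, at $w$,
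$$F=\tfrac12\mathrm{II}_p(w')+o(h),\qquad F_y=O(h^{1/2}),\qquad 2\partial F\cdot v=H_p(v,w')+B_p(w',v)+o(h^{1/2})|v|,$$
and likewise at $z$. By (2.3),
$$g(z,w)=i(y_w-y_z)+\tfrac12\mathrm{II}_p(z')-\tfrac12\mathrm{II}_p(w')+H_p(w'-z',w')+B_p(w',w'-z')+o(h).$$
The terms containing $B_p$ add up to
$$\tfrac12B_p(z'-w')+\tfrac i2\operatorname{Im}\big(B_p(w')-B_p(z')\big).$$
The last summand is absorbed by the definition of $X_{p,h}$. Finally, $G-g=O(h^2)$. ∎

Note that $\operatorname{Re}q_p=\frac12\mathrm{II}_p(\zeta-\eta)$.

### 4.3. Calculation on the standard quadric

For $\psi\in C_c^\infty(0,\infty)$, let $K^p[\psi]$ be the operator in $L^2(\mathbb C^m\times\mathbb R)$ defined like $K_1[\psi]$, with $g_p$ in place of $G$. The kernel of $a(p)K^p[\psi]$ is
$$\frac1{2\pi}\int_0^\infty e^{i\tau(t-s)}\psi(\tau)P_\tau(\zeta,\eta)\,d\tau,\qquad P_\tau(\zeta,\eta)=\Big(\frac\tau\pi\Big)^m\det H_p\;e^{-\tau q_p(\zeta,\eta)}.$$
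The Fourier transform in $t$ turns it into the direct integral of the operators $\psi(\tau)P_\tau$. Let $L_p$ be the direct integral of $P_\tau$ for $\tau>0$ and of $0$ for $\tau<0$. This is the Leray transform of the model quadric. For $n=2$ the value of its norm, which follows from the next lemma, is due to [BE1].

**Lemma 4.3.** *Each $P_\tau$ is a nonzero bounded projection. If $\Pi_\tau$ is the orthogonal projection onto its range, then $P_\tau P_\tau^*=\gamma(p)\Pi_\tau$.*

*Proof.* A complex linear change of variables reduces the matter to $\tau=1$, $H_p=|\zeta|^2$ and $B_p=\sum\beta_j\zeta_j^2$. The kernel is then
$$P(\zeta,\eta)=\Pi(\zeta,\eta)\,e^{-B_p(\zeta-\eta)/2},\qquad \Pi(\zeta,\eta)=\pi^{-m}e^{(\zeta,\eta)-|\zeta|^2/2-|\eta|^2/2}.$$
Here $\Pi$ is the orthogonal projection onto the Fock space $\mathcal F$, which consists of the $L^2$ functions $e^{-|\zeta|^2/2}u(\zeta)$ with $u$ entire.

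Since $|P(\zeta,\eta)|=\pi^{-m}e^{-\mathrm{II}_p(\zeta-\eta)/2}$, the operator $P$ is bounded. Its range lies in $\mathcal F$. If $u$ is a polynomial, then $\eta\mapsto e^{-|\eta|^2/2}e^{-B_p(\zeta-\eta)/2}u(\eta)$ belongs to $\mathcal F$, because $\beta_j<1$. Applying $\Pi$ to this function and evaluating at $\zeta$ shows that $P$ fixes $e^{-|\zeta|^2/2}u$. By density, $P$ is a projection onto $\mathcal F$.

The kernel of $PP^*$ is $e^{-|\zeta|^2/2-|\eta|^2/2}$ times a function holomorphic in $\zeta$ and antiholomorphic in $\eta$. It is therefore determined by its diagonal, where it equals
$$\int|P(\zeta,\eta)|^2d\eta=\pi^{-2m}\int e^{-\mathrm{II}_p(\eta)}d\eta=\pi^{-m}\prod_j(1-\beta_j^2)^{-1/2}=\gamma(p)\,\Pi(\zeta,\zeta).\qquad∎$$

In particular $P_\tau P_\tau^*P_\tau=\gamma(p)P_\tau$. With the continuous function $b=\gamma/a^2$ we obtain, for real $\psi_1,\psi_2,\psi_3$,
$$K^p[\psi_1]\,K^p[\psi_2]^*\,K^p[\psi_3]=b(p)\,K^p[\psi_1\psi_2\psi_3].\tag{4.1}$$

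### 4.4. Proof of Theorem 4.1

By Proposition 3.2 it suffices to prove $KK^*K\equiv bK$.

*Step 1: grouping the terms.* For $r,s\in\mathbb Z$ put
$$V_j=K_jK_{j+r}^*K_{j+s},\qquad W_{r,s}=\sum_jV_j,$$
where $j$ runs over the values for which all three indices are nonnegative. By (3.5), uniformly in $r,s$,
$$\|V_j^*V_k\|+\|V_jV_k^*\|\le C2^{-|j-k|/2},\qquad \|V_j\|\le C2^{-(|r|+|s-r|)/4}.$$
By Lemma 2.1, $W_{r,s}$ and its partial sums have norm at most $C2^{-(|r|+|s-r|)/8}$. Replace $K$ by its partial sums and pass to the strong limit. This gives $KK^*K=\sum_{r,s}W_{r,s}$, with convergence in norm.

*Step 2: a single scale.* Fix $r,s$, and put $h=2^{-j}$ and $V_j'=K_h[\phi\phi_r\phi_s]$. We claim that
$$\|V_j-bV_j'\|\to0,\qquad j\to\infty.\tag{4.2}$$
The kernel $V_j(p,w)$ is a double integral over two intermediate points. By (3.3), the part of $h^nV_j(p,w)$ in which one of these points has $d$-distance more than $Rh$ from $p$ tends to zero as $R\to\infty$, uniformly in $p,w,j$. The same estimate passes to the limiting kernels.

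On the remaining part we apply Lemma 4.2. It follows that $h^nV_j(p,X_{p,h}(x))$ converges to the kernel of $K^p[\phi]K^p[\phi_r]^*K^p[\phi_s]$ at $(0,x)$, uniformly in $p$ and in bounded $x$. By (4.1), $h^nb(p)V_j'(p,X_{p,h}(x))$ has the same limit.

So the kernel of $V_j-bV_j'$ satisfies (3.3) and is $o(h^{-n})$ on $\{d\le Rh\}$ for each $R$. Schur's test gives (4.2).

*Step 3: summation over the scales.* Let $0<\varepsilon<1$, and choose a real Lipschitz function $b_1$ with $|b-b_1|\le\varepsilon$. Put $E_j=V_j-b_1V_j'$. By (4.2), $\|E_j\|\le C\varepsilon$ for $j\ge J$, if $J$ is large.

In $E_j^*E_k$ a factor $b_1$ or $b_1^2$ may stand between pieces of scales $2^{-j}$ and $2^{-k}$. We commute it past the piece of smaller scale. By (3.5) and (3.6),
$$\|E_j^*E_k\|+\|E_jE_k^*\|\le C\big(1+2^{-J/2}\operatorname{Lip}b_1\big)2^{-|j-k|/2},\qquad j,k\ge J.$$
For large $J$, Lemma 2.1 gives $\|\sum_{j\ge J}E_j\|\le C\varepsilon^{1/2}$, with $C$ independent of $\varepsilon$. Also $\|(b-b_1)\sum_{j\ge J}V_j'\|\le C\varepsilon$. The terms with $j<J$ are compact, and $\varepsilon$ is arbitrary. Hence
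$$W_{r,s}\equiv b\sum_{j\ge0}K_{2^{-j}}[\phi\phi_r\phi_s].$$
Only finitely many of the functions $\phi\phi_r\phi_s$ are nonzero, and their sum is $\phi$. Summing over $r,s$ gives $KK^*K\equiv bK$. ∎

## 5. Curvatures, the essential spectrum and the essential norm

### 5.1. Concentration at a point

Fix $p\in\Gamma$ and let $h=2^{-k}\to0$. For $f\in L^2(\mathbb C^m\times\mathbb R)$ define $U_hf=h^{-n/2}f\circ X_{p,h}^{-1}$ on the co-ordinate patch, and $U_hf=0$ elsewhere. The operators $U_h$ are uniformly bounded, $\|U_hf\|\to\|f\|$, and $U_hf\to0$ weakly.

**Lemma 5.1.** *For every $f$, we have $\|LU_hf-U_hL_pf\|\to0$ and $\|L^*U_hf-U_hL_p^*f\|\to0$.*

*Proof.* We may assume $f\in C_c^1$. Compact operators send $U_hf$ to zero in norm, and so does multiplication by $a-a(p)$. Thus $L$ may be replaced by $a(p)\sum_{r\ge-k}K_{k+r}$. For fixed $r$, Lemma 4.2 and (3.3) give
$$\|K_{k+r}U_hf-U_hK^p[\phi_r]f\|\to0 .$$

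It remains to bound the tails uniformly in $k$. For $r\ge0$, (3.4) and $\|TU_hf\|\le C/h$ give $\|K_{k+r}U_hf\|\le C2^{-r/2}$. For $r<0$, we use $\|K_{k+r}\|_{L^1\to L^2}\le C2^{(k+r)n/2}$ and $\|U_hf\|_{L^1}\le Ch^{n/2}$, which give the bound $C2^{rn/2}$.

Since $a(p)\sum_rK^p[\phi_r]f=L_pf$, the first assertion follows. The same estimates hold for the adjoints. ∎

### 5.2. The essential spectrum

**Theorem 5.2.** *Under the conditions of Theorem 4.1, with $A=i(L-L^*)$,*
$$\operatorname{spec}_{\rm ess}(L^*L)=\{0\}\cup\{\gamma(p):p\in\Gamma\},$$
$$\operatorname{spec}_{\rm ess}(A)=\{0\}\cup\big\{\pm\sqrt{\gamma(p)-1}:p\in\Gamma\big\},$$
$$\|L\|_{\rm ess}=\max_{p\in\Gamma}\ \prod_{j=1}^{n-1}\big(1-\beta_j(p)^2\big)^{-1/4}.$$
*In particular, (1.1) holds. Moreover, the orthogonal (Szegő) projection $S$ onto the Hardy space satisfies $S\equiv\gamma^{-1}LL^*$.*

*Proof.* By the last paragraph of Section 3, the two essential spectra may be computed for the measure $\sigma$.

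Theorem 4.1 gives $L^*L(L^*L-\gamma)\equiv0$. From $L^2=L$ we get $A^2=LL^*+L^*L-L-L^*$. Hence $A^2L\equiv(\gamma-1)L$ and $A^2L^*\equiv(\gamma-1)L^*$, so that
$$A^3\equiv(\gamma-1)A.$$
In the Calkin algebra, $\gamma$ generates a commutative $C^*$-algebra together with either $L^*L$ or $A$. Every character of this algebra sends $\gamma$ to some value $\gamma(p)$. This proves the inclusions $\subset$.

For the converse, decompose the model space into the range of $L_p$ and its orthogonal complement. By Lemma 4.3,
$$L_p=\begin{pmatrix}I&N\\0&0\end{pmatrix},\qquad NN^*=(\gamma(p)-1)I .$$
Also, $L_p$ and $L_p^*$ both vanish on the part $\tau<0$. Thus $0$ and $\gamma(p)$ are eigenvalues of $L_p^*L_p$, and $0$ and $\pm\sqrt{\gamma(p)-1}$ are eigenvalues of $i(L_p-L_p^*)$. If $f$ is a corresponding eigenfunction, Lemma 5.1 shows that $U_hf$ is a singular Weyl sequence for $L^*L$ or $A$. This proves the inclusions $\supset$.

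For any of the admitted measures, $\|L\|_{\rm ess}^2$ is the top of the essential spectrum of $L^*L$. Finally, $LS=S$ and $L^*S=(SL)^*=L^*$. Therefore $LL^*=LL^*LS\equiv\gamma LS=\gamma S$. ∎

**Remark 5.3.** The operator $A$ is thus compact exactly when $B_p=0$ at every point. For $C^3$ boundaries this condition is known to force $\Gamma$ to be a Hermitian quadric [Bo]. So for $n\ge2$ the Kerzman–Stein compactness property survives, among such domains, only for complex affine images of the ball.

### 5.3. Arbitrary weights

Irregular weights cannot lower the norm.

**Proposition 5.4.** *Let $V\subset\Gamma$ be open, and let $\omega\in L^1(V)$ be positive almost everywhere. Suppose that*
$$\int_V|Lf|^2\omega\,d\sigma\le C_1\int_V|f|^2\omega\,d\sigma,\qquad f\in C_c^1(V).$$
*Then $\gamma\le C_1$ on $V$.*

*Proof.* By (3.1), the Lebesgue differentiation theorem holds for $d$-balls [St, Ch. I]. Let $p\in V$ be a Lebesgue point with $0<\omega(p)<\infty$. For $f\in C^1_c(\mathbb C^m\times\mathbb R)$,
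$$\int|U_hf|^2\omega\,d\sigma\to\omega(p)\|f\|^2.$$
The same holds for the bounded weight $\omega_1=1_V\min(\omega,\omega(p))$, and for this weight it extends to all $f\in L^2$. By Lemma 5.1,
$$\int|LU_hf|^2\omega_1\,d\sigma\to\omega(p)\|L_pf\|^2.$$
Hence $\gamma(p)=\|L_p\|^2\le C_1$. Such points $p$ are dense in $V$, and $\gamma$ is continuous. ∎

## 6. Vanishing curvatures. The criterion of boundedness

### 6.1. Formulation

Now let $D$ be a bounded convex $C^2$ domain which is *strictly convex*, meaning that $\Gamma$ contains no segment. We assume $0\in D$ and put
$$L_rf(z)=\mathbf Lf(rz),\qquad z\in\Gamma,\quad 0\le r<1.$$

Let $\Gamma_+$ be the open set where $\mathrm{II}$ is positive definite on the whole tangent space. This set is dense. Indeed, the Gauss map is injective and hence open, while its critical values have measure zero.

A neighborhood of any $p\in\Gamma_+$ lies on the boundary of a strongly convex $C^2$ domain. To see this, take an ellipsoid osculating $\Gamma$ to second order at $p$, and glue the two graph functions by a cut-off at a small scale. The result is $C^2$-close to the ellipsoid. By a partition of unity and strict convexity, $\mathbf Lf$ therefore has continuous boundary values $Lf$ for every $f\in C^1_c(\Gamma_+)$.

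**Theorem 6.1.** *For a bounded strictly convex $C^2$ domain the following are equivalent.*

(a) *There is $\Lambda$ such that $\mathrm{II}_p(i\zeta)\le\Lambda\,\mathrm{II}_p(\zeta)$ for all $p\in\Gamma$ and $\zeta\in T^c_p$.*

(b) *As $r\to1$, the operators $L_r$ converge strongly to a bounded operator in $L^2(\lambda)$.*

(c) *There are a constant $C_1$ and a weight $\omega\in L^1(\Gamma_+)$, positive almost everywhere, such that*
$$\int_{\Gamma_+}|Lf|^2\omega\,d\sigma\le C_1\int_{\Gamma_+}|f|^2\omega\,d\sigma,\qquad f\in C_c^1(\Gamma_+).$$

Clearly (b) implies (c), with $\omega=a$. Suppose that (c) holds. Proposition 5.4, applied to the glued domains, gives $\gamma\le C_1$ on $\Gamma_+$. Then $1-\beta_j^2\ge C_1^{-2}$, so (a) holds on $\Gamma_+$ with
$$\max_j\frac{1+\beta_j}{1-\beta_j}\le4C_1^2=\Lambda.$$
By density (a) holds on $\Gamma$. It remains to prove that (a) implies (b), and we assume (a) in the next two subsections.

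### 6.2. Some convex geometry

In standard co-ordinates at $p$ the function $F$ is convex. It is bounded below outside any neighborhood of the origin by a positive constant, uniformly in $p$. Put $F_0(z')=F(z',0)$.

For $\xi\in\mathbb C^m$, the vector $\hat\xi=\big(\xi,-2(1-iF_y)^{-1}\partial F\cdot\xi\big)$ is complex tangent at $z$ and depends complex linearly on $\xi$. Its $y$-component is $O(|\partial F\cdot\xi|)$. Let $F''(\xi)$ denote the second derivative of $F$ in the direction $(\xi,0)$. The Hessian of $F$ is nonnegative and bounded, so
$$\mathrm{II}_z(\hat\xi)+|\partial F\cdot\xi|^2\approx F''(\xi)+|\partial F\cdot\xi|^2.\tag{6.1}$$

**Lemma 6.2.** *There is $\alpha\in(0,\frac12]$ such that, for $|z'|\le r_0$ and complex $t$ with $|t|\le1$,*
$$c|t|^{1/\alpha}F_0(z')\le F_0(tz')\le C|t|^{1/(1-\alpha)}F_0(z').\tag{6.2}$$

*Proof.* Fix a unit vector $v\in\mathbb C^m$. For $s\in\mathbb C$, $|s|\le r_0$, put $\psi(s)=F_0(sv)$ and $u=\psi_{\bar s}$. Let $\mu_1\ge\mu_2\ge0$ be the eigenvalues of the Hessian of $\psi$. By (a) and (6.1), $\mu_1\le C(\mu_2+|u|^2)$. Since $4u_s=\mu_1+\mu_2$ and $4|u_{\bar s}|=\mu_1-\mu_2$, there is a uniform $k<1$ with
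$$|u_{\bar s}|\le k|u_s|+C|u| .$$

By the Bers–Nirenberg representation theorem ([BN]; see also [AIM]), a solution of this inequality has the form $u=e^\theta\,(f\circ\chi)$. Here $\theta$ is continuous and bounded in terms of $k,C,r_0$, and $f$ is holomorphic. The map $\chi$ is a $\varkappa$-quasiconformal homeomorphism of $\mathbb C$ fixing $0$ and $1$, with $\varkappa=(1+k)/(1-k)$. Such maps satisfy [AIM, Ch. 3]
$$c|s/s_1|^{\varkappa}\le|\chi(s)/\chi(s_1)|\le C|s/s_1|^{1/\varkappa},\qquad 0<|s|\le|s_1|.\tag{6.3}$$

By convexity, $2\operatorname{Re}(\bar su)\ge\psi(s)>0$ for $s\ne0$. So $u$ vanishes only at $0$ and has winding number one there. Therefore $f(\chi)/\chi$ is holomorphic and free of zeros as a function of $\chi$. On the image of $|s|=r_0$ its modulus is $\approx1$. The maximum principle, applied to this function and its reciprocal, gives $|\nabla\psi(s)|\approx|\chi(s)|$ in the whole disc.

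Integration along a radius gives $\psi(s)\le C|s|\,|\chi(s)|$. For the reverse bound, follow the steepest descent of $\psi$ from $s$ for a length $|s|/2$. The path stays in the annulus with radii $|s|/2$ and $|s|$. Along it $\psi$ drops by at least $c|s|\,|\chi(s)|$ and remains nonnegative.

Thus $\psi(s)\approx|s|\,|\chi(s)|$. Now (6.3) gives (6.2) with $\alpha=1/(1+\varkappa)$. ∎

Convexity gives
$$2F_0(z'/2)\le F(z',y)+F(0,-y),\qquad 2F(z',y)\le F_0(2z')+F(0,2y).$$
Since $F(0,y)\le Cy^2$, we obtain from (2.3) and (6.2)
$$d(z,p)\approx F_0(z')+|y|\ \text{ near }p,\qquad |z-p|\le Cd(z,p)^\alpha\ \text{ on }\Gamma.\tag{6.4}$$

**Lemma 6.3.** *We have $d(z,w)\approx d(w,z)$, and $d$ satisfies the triangle inequality up to a constant. Moreover,*
$$|g(z,w)-g(z_1,w)|+|g(w,z)-g(w,z_1)|\le Cd(z,z_1)^\alpha\big(d(z,w)+d(z,z_1)\big)^{1-\alpha},\tag{6.5}$$
$$\lambda\{z:d(z,p)<h\}\le Ch^n.\tag{6.6}$$

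*Proof.* Let $u,z\in\Gamma\setminus\{p\}$, and put $\eta=d(z,p)$, $\delta=d(u,p)$. We first show that
$$|(u-p,\nu(z)-\nu(p))|\le C\big(\eta^\alpha\delta^{1-\alpha}+\eta^{1-\alpha}\delta^\alpha\big).\tag{6.7}$$
By (6.4) the left side is at most $C\eta^\alpha\delta^\alpha$, which suffices unless both $\eta$ and $\delta$ are small. In that case use standard co-ordinates at $p$. By (2.3) the left side is at most $2|\partial F(z',y)\cdot u'|+C\delta\eta^\alpha$.

If $u'\ne0$, choose $t>0$ with $F_0(tu')=\eta$. Convexity, (6.2) and (6.4) give $F(z'+e^{i\vartheta}tu',y)\le C\eta$ for all real $\vartheta$. As $F$ is convex and nonnegative,
$$|\partial F(z',y)\cdot u'|\le C\eta/t .$$
Since $F_0(u')\le C\delta$, (6.2) gives $1/t\le C(\delta/\eta)^\alpha$ if $t\ge1$, and $1/t\le C(\delta/\eta)^{1-\alpha}$ if $t\le1$. This proves (6.7).

Now insert (6.7) in (2.1). The choice $u=z$ gives the symmetry of $d$ up to a constant. The general case gives the triangle inequality and both parts of (6.5).

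It is enough to prove (6.6) for small $h$. Add (6.1) for $\xi$ and for $i\xi$. This bounds $H_z(\hat\xi)$ by a multiple of the complex Hessian of $e^F$ in the variables $z'$. Hence
$$a\le C\det\big(\partial_{z'}\bar\partial_{z'}e^F\big).$$

By (6.2) and (6.4), the set in (6.6) lies in $\{z'\in\Omega,\ |y|<h\}$, where
$$\Omega=\{z':\max_\vartheta F_0(e^{i\vartheta}z')<Ch\}.$$
The set $\Omega$ is convex and circled. Its John ellipsoid is unique, hence circled, hence a complex linear image of a ball. So there is such an image $E$ with $\Omega\subset E\subset\sqrt{2m}\,\Omega$.

For fixed $|y|<h$, the function $v=e^{F(\cdot,y)}-1$ is plurisubharmonic, and $0\le v\le Ch$ on $2E$. The Chern–Levine–Nirenberg inequality [CLN] states that
$$\int_E\det(\partial\bar\partial v)\,dz'\le C_m\sup_{2E}|v|^m$$
when $E$ is a ball, and it is invariant under complex linear maps. The integral is thus $O(h^m)$. Integration in $y$ gives (6.6). ∎

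### 6.3. End of the proof of Theorem 6.1

We have $g(rz,w)=rg(z,w)+(1-r)g(0,w)$. By convexity, $\operatorname{Re}g(z,w)\ge0$ and $\operatorname{Re}g(0,w)\ge c$. Hence
$$|g(rz,w)|\approx d(z,w)+1-r .$$

Put $r_j=1-2^{-j}$, $h=2^{-j}$ and $Q_j=L_{r_{j+1}}-L_{r_j}$. With respect to $\lambda$, the kernel of $Q_j$ is
$$Q_j(z,w)=n\,(z,\nu(w))\int_{r_j}^{r_{j+1}}g(rz,w)^{-n-1}dr .$$
It is bounded by $Ch(h+d)^{-n-1}$. Suppose that one of its arguments moves by a $d$-distance $\delta\le h$. By (6.4) and (6.5), the kernel then changes by at most $C(\delta/h)^\alpha h(h+d)^{-n-1}$. Using (6.6), we obtain for all $z,z_1$
$$\int|Q_j(z,w)|\Big(1+\frac{d(z,w)^\alpha}{h^\alpha}\Big)d\lambda(w)\le C,\qquad \int|Q_j(z,w)-Q_j(z_1,w)|\,d\lambda(w)\le C\frac{d(z,z_1)^\alpha}{h^\alpha}.\tag{6.8}$$
The same bounds hold for the kernel of the adjoint $Q_j^*$ in $L^2(\lambda)$.

The reproducing formula provides the cancellation. First, $\mathbf L1=1$ gives $Q_j1=0$. Second, $Q_j(\cdot,w)$ is holomorphic near $\overline D$ and vanishes at the origin, so
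$$\int Q_j(z,w)\,g(0,z)^{-n}d\lambda(z)=0 .$$
The function $g(0,\cdot)^{-n}$ is Lipschitz and does not vanish. Freezing it at $w$ and using (6.4) and (6.8), we get $|Q_j^*1|\le C2^{-j\alpha}$.

Let $k\ge j$. Let $Y$ be $Q_k$ or $Q_k^*$, and let $Z$ be $Q_j$ or $Q_j^*$. The kernel of $YZ$ at $(z,u)$ is
$$\int Y(z,w)\big(Z(w,u)-Z(z,u)\big)d\lambda(w)+(Y1)(z)\,Z(z,u).$$
By (6.8), the integral of its modulus in $u$ is at most $C2^{-(k-j)\alpha}$. The integral of its modulus in $z$ is bounded. Schur's test gives $\|YZ\|\le C2^{-(k-j)\alpha/2}$. By Lemma 2.1, $\sum Q_j$ converges strongly, and so does the sequence $L_{r_j}$.

Finally, let $r_j\le r\le r_{j+1}$. The operator $L_r-L_{r_j}$ has the same kernel bound as $Q_j$ and annihilates constants. It is thus uniformly bounded and tends to zero on Lipschitz functions, hence strongly. This proves (b). ∎

### 6.4. Examples

**Corollary 6.4.** *Let $D$ be a bounded strictly convex $C^2$ domain.*

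1. *If $D$ is strongly pseudoconvex, then $L$ is bounded in $L^2(\sigma)$ if and only if $\mathrm{II}_p>0$ on $T_p^c$ at every point.*
2. *If a complex line has contact of infinite order with $\Gamma$, then $L$ is unbounded for every weight.*

*Proof.* In the first case $\lambda\approx\sigma$, and (a) is equivalent to the stated positivity. In the second case (6.2) fails, so (a) and (c) fail. ∎

For a class of positive examples, let $\ell_1,\dots,\ell_N$ be complex affine functions whose linear parts have trivial common kernel, and let $p_k\ge2$. The eigenvalues of the Hessian of $|s|^p$ in the plane have ratio $p-1$. Hence every nonempty domain
$$\sum_{k=1}^N|\ell_k(z)|^{p_k}<1$$
satisfies (a) with $\Lambda=\max p_k-1$, and $L$ is bounded in $L^2(\lambda)$. These domains include the complex ellipsoids and in general have no symmetry.

In contrast, consider the domain $\sum_j\big((\operatorname{Re}z_j)^4+(\operatorname{Im}z_j)^4\big)<1$. At a boundary point with positive real co-ordinates, a nonzero tangent vector $v\in\mathbb R^n$ is complex tangent and has $\mathrm{II}(iv)=0<\mathrm{II}(v)$. So $L$ is unbounded for every weight, although the boundary is real analytic and strictly convex.

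## References

[AKM] K. Ando, H. Kang, Y. Miyanishi, Elastic Neumann–Poincaré operators on three dimensional smooth domains: polynomial compactness and spectral structure, *Int. Math. Res. Not.* (2019).

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton Univ. Press, 2009.

[Ba] D. Barrett, Holomorphic projection and duality for domains in complex projective space, *Trans. Amer. Math. Soc.* 368 (2016).

[BE1] D. Barrett, L. Edholm, The Leray transform: factorization, dual CR structures, and model hypersurfaces in $\mathbb{CP}^2$, *Adv. Math.* 364 (2020).

[BE2] D. Barrett, L. Edholm, High frequency behavior of the Leray transform: model hypersurfaces and projective duality, arXiv preprint (2021).

[BL] D. Barrett, L. Lanzani, The spectrum of the Leray transform for convex Reinhardt domains in $\mathbb C^2$, *J. Funct. Anal.* 257 (2009).

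[BN] L. Bers, L. Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, *Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali* (Trieste, 1954), Cremonese, 1955.

[Bo] M. Bolt, The Möbius geometry of hypersurfaces, *Michigan Math. J.* 56 (2008).

[BS] L. Boutet de Monvel, J. Sjöstrand, Sur la singularité des noyaux de Bergman et de Szegő, *Astérisque* 34–35 (1976).

[Ch] A. Chatterjee, The Laplace and Leray transforms on some (weakly) convex domains in $\mathbb C^2$, arXiv preprint (2024).

[CLN] S. S. Chern, H. Levine, L. Nirenberg, Intrinsic norms on a complex manifold, in *Global Analysis*, Univ. Tokyo Press, 1969.

[FS] G. Folland, E. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, *Comm. Pure Appl. Math.* 27 (1974).

[Ha] T. Hansson, On Hardy spaces in complex ellipsoids, *Ann. Inst. Fourier* 49 (1999).

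[KS] N. Kerzman, E. Stein, The Cauchy kernel, the Szegő kernel, and the Riemann mapping function, *Math. Ann.* 236 (1978).

[KM] L. Kovalev, D. Maldonado, Mappings with convex potentials and the quasiconformal Jacobian problem, *Illinois J. Math.* 49 (2005).

[LS1] L. Lanzani, E. Stein, The Cauchy integral in $\mathbb C^n$ for domains with minimal smoothness, *Adv. Math.* 264 (2014).

[LS2] L. Lanzani, E. Stein, The Cauchy–Leray integral: counterexamples to the $L^p$-theory, *Indiana Univ. Math. J.* 68 (2019).

[Mc] J. McNeal, Estimates on the Bergman kernels of convex domains, *Adv. Math.* 109 (1994).

[Ra] R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Springer, 1986.

[R] G. Rozenblum, The discrete spectrum of the Neumann–Poincaré operator in 3D elasticity, arXiv preprint (2021).

[St] E. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton Univ. Press, 1993.
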